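# Optimal error estimates for a thin plate with thin rods, uniform in thickness, radii and contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Poisson problem on a plate of thickness $h$ pierced by rods of radii $\varepsilon_j$ and conductivities $\kappa_j$. Put $\delta=\max\{h,\varepsilon_j\}$. For arbitrary $L^2$ data, a 2D–1D model with finite-rank correctors approximates the solution to order $\delta$ in energy and to order $\delta^2$ in $L^2$. Both orders are optimal. The constants do not depend on the parameters, provided no rod has exponentially small conductance. Bunoiu, Cardone and Nazarov obtained order $h^{1/2}$, up to logarithms, for $\varepsilon_j=h$ and two particular contrasts. We also settle two points they left open, and improve the accuracy of the eigenvalue approximation from $h^{1/2}|\ln h|^3$ to $h^2|\ln h|$.

## 1. The problem and known results

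Write $x=(y,z)\in\mathbb R^2\times\mathbb R$. Fix a bounded Lipschitz domain $D\subset\mathbb R^2$, distinct points $P_1,\dots,P_J\in D$, lengths $l_j>0$, and bounded planar Lipschitz domains $\omega_j\ni0$ with connected exteriors. For $h,\varepsilon_j,\kappa_j>0$ put
$$S_j=P_j+\varepsilon_j\omega_j,\qquad \Omega_0=\Big(D\setminus\bigcup_j\overline{S_j}\Big)\times(0,h),\qquad \Omega_j=S_j\times(0,l_j).$$
The junction is $\Xi=(D\times(0,h))\cup\bigcup_j\Omega_j$. Let $\sigma=1$ in $\Omega_0$ and $\sigma=\kappa_j$ in $\Omega_j$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\mu)$, where
$$d\mu=h^{-1}\sigma\,dx.$$

Let $V\subset H^1(\Xi)$ consist of the functions vanishing on the ends $z=l_j$. For $g\in L^2(\mu)$, define $u=A^{-1}g\in V$ by
$$(\nabla u,\nabla v)=(g,v)\qquad\text{for all }v\in V.$$
Thus $-\operatorname{div}(\sigma\nabla u)=\sigma g$, with Neumann conditions on the rest of the boundary. Set
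$$\delta=\max\{h,\varepsilon_1,\dots,\varepsilon_J\},\qquad L=|\ln\delta|,\qquad k_j=\kappa_j|S_j|/h .$$
Our only assumptions on the parameters are
$$\delta\le\delta_0,\qquad k_j\ge\exp(-\varepsilon_j^{-1/2}).\tag{1}$$
For small $\delta$, the second holds whenever $\kappa_j$ is at least a fixed power of $\varepsilon_j$. Unless stated otherwise, $\delta_0$ and all constants depend only on $D,P_j,l_j,\omega_j$.

A bar denotes the transversal average: over $z\in(0,h)$ in the plate, and over $y\in S_j$ in a rod. The components of $\bar g$ are $\bar g_j(z)$ and $\bar g_0(y)$. We extend $\bar g_0$ by zero to the holes $S_j$.

**Known results.** Bunoiu, Cardone and Nazarov [1] take smooth domains, $\varepsilon_j=h$, and $\kappa_j=\gamma_jh^{-\alpha}$ with $\alpha\in\{0,1\}$. Their norm $\mathcal N$ of the data is equivalent to the sum of the root mean squares of $g$ on $\Omega_0,\dots,\Omega_J$, so $\|g\|\le C\mathcal N$. On the plate they use the weight
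$$W=t^{-1}(1+|\ln t|)^{-1},\qquad t=\min\{1,|y-P_1|,\dots,|y-P_J|\}.$$
In our normalization, their main error bounds [1, §§4.4–4.6] compare with ours as follows.

| Error | [1], $\alpha=1$ | [1], $\alpha=0$ | Here, all $\alpha\ge0$ |
|---|---|---|---|
| Energy norm | $h^{1/2}\mathcal N$ | $h^{1/2}L^2\mathcal N$ | $h\Vert g\Vert$ |
| $W$-weighted $L^2$ norm on the plate | $h^{1/2}L\mathcal N$ | $L^2\mathcal N$ | $h\Vert g\Vert$ |

Two points are left open in [1]. For $\alpha=0$, the outer terms that follow the leading term of order $h^{-1}$ contain an undetermined constant $A_0$ and are not justified (§§3.3, 4.6). The optimality of the factor $L^{-2}$ in their weighted a priori inequality is also undecided (§4.2).

The sequel [2] introduces a self-adjoint 2D–1D model with point conditions. For $\alpha=1$ it approximates eigenvalues to order $h^{1/2}L^3$, and the authors suggest that $hL$ may be attainable. For independent thickness and radius, with a Dirichlet condition on the edge of the plate, convergence without rates is proved in certain regimes in [3, 4].

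In other geometries, expansions uniform in the conductivity are known for small inclusions [5]. Order-sharp resolvent estimates are known for networks of rods; see [6] and its references.

We borrow the form of the model from [2] and the technique of overlapping cut-offs from [1, 7]. Our approximation differs from those of [1, 2]. It keeps the exact contrast and aspect ratio in the cell problem, shifts the attachment points, and includes dipole correctors.

## 2. The model and the results

### The cell functions

Let $\Lambda_j=(\mathbb R^2\setminus\overline{S_j})\times(0,h)$, $Z_j=S_j\times(0,\infty)$ and $Y_j=(\mathbb R^2\times(0,h))\cup Z_j$, with $\sigma$ and $\mu$ as above. A locally $H^1$ function $\varphi$ on $Y_j$ is *$\sigma$-harmonic* if $(\nabla\varphi,\nabla v)=0$ for every $v\in H^1(Y_j)$ with bounded support.

Section 3 constructs a unique point $Q_j$, number $r_j$, and $\sigma$-harmonic functions $w_j$ and $X_{j,p}$ ($p\in\mathbb R^2$) such that, with $\rho_j=|y-Q_j|$,
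$$\begin{aligned}
w_j&=\tfrac1{2\pi}\ln\rho_j+\tilde w_j,& X_{j,p}&=p\cdot(y-Q_j)+\tilde X_{j,p}&&\text{in }\Lambda_j,\\
w_j&=-z/k_j-r_j+\tilde w_j,& X_{j,p}&=\tilde X_{j,p}&&\text{in }Z_j .
\end{aligned}\tag{2}$$
Here $\tilde w_j=O(\rho_j^{-2})$ and $\tilde X_{j,p}=O(\rho_j^{-1})$ at infinity in $\Lambda_j$, and both tend to zero along $Z_j$. The number $r_j$ is the resistance of the junction.

### The model

Find $U_0(y)$, $U_j(z)$ and currents $I_j\in\mathbb R$ such that
$$\begin{gathered}
-\Delta U_0=\bar g_0-\sum_jI_j\,\mathrm{Dirac}_{Q_j}\ \text{ in }D,\qquad \partial_\nu U_0=0\ \text{ on }\partial D,\\
-\partial_z^2U_j=\bar g_j,\qquad U_j(l_j)=0,\qquad -k_j\partial_zU_j(0)=I_j,\\
b_j-U_j(0)=r_jI_j,
\end{gathered}\tag{3}$$
where $b_j=H_j(Q_j)$ and $H_j=U_0-\frac{I_j}{2\pi}\ln\rho_j$. Write $Bg=U$ for the function equal to $U_i$ on $\Omega_i$.

This reduces to a linear system. Let $G$ be the mean-zero Neumann Green function of $D$, and $N_0$ its integral operator. Let $N_j$ invert $-\partial_z^2$ with a Neumann condition at $0$ and a Dirichlet condition at $l_j$. Then
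$$U_0=c+N_0\bar g_0-\sum_jI_jG(\cdot,Q_j),\qquad U_j=N_j\bar g_j+I_j(l_j-z)/k_j,\tag{4}$$
and (3) becomes
$$MI=c\mathbf 1+F,\qquad \mathbf 1\cdot I=m.\tag{5}$$
Here $\mathbf 1=(1,\dots,1)$,
$$m=\int_D\bar g_0,\qquad F_j=(N_0\bar g_0)(Q_j)-\int_0^{l_j}(l_j-z)\bar g_j\,dz,$$
$$M=\mathcal G+\operatorname{diag}(R_j),\qquad R_j=r_j+l_j/k_j.$$
The symmetric matrix $\mathcal G$ has off-diagonal entries $G(Q_i,Q_j)$. Its $j$th diagonal entry is the value of $G(\cdot,Q_j)+\frac1{2\pi}\ln\rho_j$ at $Q_j$.

### The corrector

Fix $d>0$ such that the discs $\{|y-P_j|<3d\}$ are disjoint and lie in $D$. Define a cut-off $\chi_j$ with fixed smooth profiles as follows.

- On the plate it depends on $\rho_j$, equals $1$ for $\rho_j\le d/2$, and vanishes for $\rho_j\ge d$.
- On rod $j$ it depends on $z$, equals $1$ for $z\le l_j/3$, and vanishes for $z\ge2l_j/3$.
- It vanishes on the other rods.

Let $p_j$ be the mean of $\nabla H_j$ over $\{\rho_j<\delta\}$, and put
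$$\beta_j=I_j\tilde w_j+\tilde X_{j,p_j},\qquad Kg=\sum_j\chi_j\beta_j .$$
The operator $K$ has rank at most $3J$. Derivatives of piecewise defined functions are taken separately on each component.

**Theorem 1.** *Assume (1). Then (3) is uniquely solvable, $B$ is self-adjoint, and the following hold.*

**(a)** *For every $g\in L^2(\mu)$,*
$$\|\nabla(u-Bg-Kg)\|\le C\delta\|g\|.$$

**(b)** *The operator $K_2$ defined in (19) has rank at most $6J$ and norm at most $C\delta^2L$, and*
$$\|A^{-1}-B-K-K^*-K_2\|\le C\delta^2 .$$

**(c)** $\|A^{-1}-B\|+\|K\|\le C\delta\,(1+\delta/\min_jk_j)^{1/2}$.

**(d)** *The orders in (a) and (b) are optimal for every choice of the parameters. Let $\widetilde B$ be the sum of a linear operator depending only on $\bar g$ and an operator of rank at most $n$. Then some $g$ with $\|g\|=1$ satisfies*
$$\|\nabla(u-\widetilde Bg)\|\ge\delta/C_n,\qquad\|u-\widetilde Bg\|\ge\delta^2/C_n .$$

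These are absolute errors, although $\|A^{-1}\|\to\infty$. For example, $\|A^{-1}\|\ge C^{-1}h^{-1}$ in the case $\alpha=0$ of [1].

The next theorem specializes to the geometry of [1, 2]. When $\varepsilon_j=h$, scaling gives $r_j=L/(2\pi)+q_j$, where $q_j$ depends only on $\omega_j$ and $\kappa_j$.

**Theorem 2.** *Let $\varepsilon_j=h$ and $\kappa_j\ge\kappa_0>0$, with $h$ small. Constants may now depend on $\kappa_0$.*

**(a)** $\|\nabla(u-Bg-Kg)\|+\|W(u-Bg-Kg)\|_{\Omega_0}+\|u-Bg\|\le Ch\|g\|$.

**(b)** *Let $\kappa_j=\gamma_j$ be fixed, and let the constants depend on these values. Put*
$$\Gamma=\sum_j\frac{\gamma_j|\omega_j|}{l_j},\qquad \tau_j=\frac{\gamma_j|\omega_j|}{l_j\Gamma},\qquad M_0=\mathcal G+\operatorname{diag}\Big(\frac L{2\pi}+q_j\Big).$$
*The missing constant of [1] is $A_0=m\,\tau\cdot M_0\tau-\tau\cdot F$. With errors measured in root mean square,*
$$u=\frac m{h\Gamma}+A_0+N_0\bar g_0-m\sum_j\tau_jG(\cdot,Q_j)+O(hL^2\mathcal N)\quad\text{on }\Omega_0,$$
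$$u=\Big(\frac m{h\Gamma}+A_0+F_j-m(M_0\tau)_j\Big)\Big(1-\frac z{l_j}\Big)+N_j\bar g_j+O(h^{1/2}\mathcal N)\quad\text{on }\Omega_j .$$

**(c)** *The best constant in $\|Wv\|_{\Omega_0}^2\le C_h\|\nabla v\|^2$, $v\in V$, satisfies*
$$C_h\asymp L+1/\max_jk_j.$$
*Thus the factor $\min\{h^{1-\alpha},L^{-2}\}$ of [1] can be replaced by $\min\{h^{1-\alpha},L^{-1}\}$, which is optimal.*

**(d)** *Fix a density $\eta>0$ that is constant on each $\Omega_i$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $(\nabla u,\nabla v)=\lambda(\eta u,v)$. Let $\nu_1\ge\nu_2\ge\cdots$ be the positive eigenvalues of the model operator $\eta^{1/2}B\eta^{1/2}$. Then, for every $n$,*
$$|\lambda_n^{-1}-\nu_n|\le C_\eta(1+\lambda_n)h^2L .$$
*In particular, $\lambda_n=\nu_n^{-1}+O(h^2L)$ for each fixed $n$.*

We do not claim that the rates in Theorem 1(c) or Theorem 2(b),(d) are optimal.

### Standard tools

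The transversal Poincaré inequality gives $\|v-\bar v\|\le C\delta\|\nabla v\|$.

There is a linear operator $\mathsf E$ extending planar functions into the holes $S_j$. It acts in $O(\varepsilon_j)$-neighbourhoods of the holes and is uniformly bounded both in $L^2$ and for the Dirichlet seminorm. To construct it, rescale, subtract the mean over the perforated neighbourhood, apply Stein's extension operator, and add the mean back. Applied for each $z$, it also controls the three-dimensional gradient.

Local boundedness, continuity and Harnack's inequality hold up to a Lipschitz Neumann boundary. This follows from the interior results [8, Ch. 8] by flattening and reflection.

## 3. Uniform estimates in the cell

We drop the index $j$ and take $P=0$. For a large fixed $C_1$, set
$$E_0=\Lambda\cap\{\rho<2C_1\delta\},\qquad E_1=Z\cap\{z<4\delta\}.$$

**Lemma 3.** *The objects in (2) exist and are unique. For $\beta=I\tilde w+\tilde X_p$ the following hold.*

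**(i)** *$|Q|\le C\delta$, $S\subset\{\rho<C_1\delta/4\}$, and $r+h/k\ge L/(2\pi)-C$.*

**(ii)** *In $\Lambda\cap\{\rho\ge C_1\delta/2\}$, the function $\beta$ has mean zero on each cylinder $\rho=\mathrm{const}$, and*
$$|\beta|+\rho|\nabla\beta|\le C\delta^2(|I|\rho^{-2}+|p|\rho^{-1}).$$

**(iii)** *In $Z$, $\bar\beta=0$ for $z\ge h$. On $Z\cap\{z>l/4\}$,*
$$\|\beta\|+\|\nabla\beta\|\le C\delta^2(|I|+|p|).$$

**(iv)** *$\|\tilde w\|_{E_i}\le C\delta^2\mu(E_i)^{-1/2}$ for $i=0,1$, and*
$$\|\chi\tilde w\|\le C\delta(1+\delta/k)^{1/2},\qquad\|\chi\tilde X_p\|\le C\delta^2L^{1/2}|p|.$$

**(v)** *If $\varepsilon=h$ and $\kappa\ge\kappa_0$, then $|r-L/(2\pi)|\le C(\kappa_0)$.*

*Proof.* Fix $C_0\ge1$ with $\overline\omega\subset\{|y|<C_0\}$, and put $a=C_0\delta$. Harmonic functions in the layer $\{|y|>a\}$ with Neumann conditions will be extended to all $z$ by even reflections.

**Step 1: existence of $w$.** Let $\xi$ be a smooth cut-off at scale $a$, with $\xi(t)=0$ for $t\le a$ and $\xi(t)=1$ for $t\ge2a$. Put
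$$w^\flat=\tfrac1{2\pi}\xi(|y|)\ln(|y|/\delta)\ \text{ in }\Lambda,\qquad w^\flat=-\xi(z)z/k\ \text{ in }Z.$$
The function $\Delta w^\flat$ has bounded support and $\mu$-integral $1-1=0$. The Riesz theorem, in the space of finite-energy functions modulo constants, gives $\psi$ with
$$(\nabla\psi,\nabla v)=(\Delta w^\flat,v)\quad\text{for all finite-energy }v.\tag{6}$$
By separation of variables, $\psi$ is a constant plus $O(|y|^{-1})$ in $\Lambda$, and a constant plus an exponentially decaying term in $Z$.

Adding a suitable constant to $w^\flat+\psi$ gives a $\sigma$-harmonic function $w$ such that
$$\phi:=w-\tfrac1{2\pi}\ln|y|\to0\ \text{ in }\Lambda,\qquad \tilde w:=w+z/k+r\to0\ \text{ in }Z$$
for some $r$. The mean of $\phi$ on $|y|=t\ge a$ is affine in $\ln t$ and tends to zero, so it vanishes. Likewise the sectional mean of $\tilde w$ vanishes for $z\ge h$.

The difference of two functions with these properties has zero energy by Green's formula. This gives uniqueness. The same argument applies to $X_p$ below.

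**Step 2: the layer.** Let $\Phi(t)=\max_{|y|=t}\phi\ge0$. The maximum principle gives $\phi\le\Phi(a)$ for $|y|\ge a$. Since $w\to-\infty$ along $Z$, the weak maximum principle also gives
$$w\le\max_{|y|=2a}w\qquad\text{in }Y\cap\{|y|<2a\}.\tag{7}$$
This holds for every value of $\kappa$. It implies $\Phi(a)-\Phi(2a)\le\frac{\ln2}{2\pi}$.

Thus the nonnegative harmonic function $\Phi(a)-\phi$ has minimum at most $\frac{\ln 2}{2\pi}$ on $|y|=2a$. Since $h\le a$, Harnack's inequality bounds its maximum there by an absolute constant. As $\phi$ has mean zero there, we obtain $|\phi|\le C$ for $|y|\ge2a$.

Averaging (7) over $S\times\{h\}$ now gives $-h/k-r\le\frac1{2\pi}\ln\delta+C$. This is the bound on $r$ in (i).

Next, let $\psi_*$ be harmonic in the layer $\{|y|>2a\}$ with Neumann conditions. Suppose it tends to zero and $|\psi_*|\le H$ on $|y|=3a$. Then, for $|y|\ge6a$,
$$\psi_*=\mathbf e\cdot y/|y|^2+O(H\delta^2|y|^{-2}),\qquad|\mathbf e|\le CH\delta .\tag{8}$$
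For $\bar\psi_*$ this follows from its angular Fourier series. The vertical mean square $\Theta$ of $\psi_*-\bar\psi_*$ satisfies $\Delta_y\Theta\ge2\pi^2h^{-2}\Theta\ge\delta^{-2}\Theta$. Comparison gives $\Theta\le CH^2e^{-|y|/\delta}$, and interior estimates complete the proof of (8).

Apply (8) to $\phi$ and define $Q=-2\pi\mathbf e$. Then $|Q|\le C\delta$ and $w-\frac1{2\pi}\ln\rho=O(\delta^2\rho^{-2})$. For large $C_1$ this proves (i). It also proves (ii) for $\tilde w$: the gradient bound follows from interior estimates, and the means vanish as in Step 1.

**Step 3: the cylinder.** Put $t_1=h+\varepsilon$, $t_2=h+2\varepsilon$ and $m_i=\min_{z=t_i}\tilde w\le0$. Then $\tilde w\ge m_1$ for $z\ge t_1$.

Since $w\to+\infty$ in $\Lambda$, we have $w\ge\min_{z=t_2}w$ in $Y\cap\{z<t_2\}$. Hence $m_2-m_1\le\varepsilon/k$. Apply Harnack's inequality to $\tilde w-m_1$ in the cylinder rescaled by $\varepsilon$. Together with the zero sectional mean, it gives $|\tilde w|\le C\varepsilon/k$ on $z=t_2$.

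Expansion in the Neumann eigenfunctions of $\omega$ now gives, for $t\ge t_2+\varepsilon$,
$$\|\tilde w\|_{\{z>t\}}+\varepsilon\|\nabla\tilde w\|_{\{z>t\}}\le C\varepsilon^{3/2}k^{-1/2}e^{-(t-t_2)/(C\varepsilon)}.\tag{9}$$
Assumption (1) yields (iii) for $\tilde w$. This is the only use of the lower bound on $k$.

**Step 4: the functions $X_p$.** Put $X^\flat=\xi(|y|)\,p\cdot(y-Q)$ in $\Lambda$ and $X^\flat=0$ in $Z$. Then $\Delta X^\flat$ has integral zero, is supported in $a\le|y|\le2a$, and is bounded by $C|p|/\delta$. Solve (6) with $X^\flat$ in place of $w^\flat$. Poincaré's inequality on this annular layer shows that the solution satisfies
$$\|\nabla\psi_p\|\le C\delta|p|.\tag{10}$$

Normalize $\psi_p$ to tend to zero in $\Lambda$, and set $X_p=X^\flat+\psi_p$. The means of $\psi_p$ on $|y|=t\ge2a$ vanish. So (10), Poincaré's inequality and interior estimates give $|\psi_p|\le C\delta|p|$ on $|y|=3a$. Now (8) proves (ii) for $\tilde X_p$.

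Along $Z$, the function $X_p$ tends exponentially to a constant $c_p$. Apply Green's formula to $X_p$ and $w$ in $Y\cap\{\rho<t,\ z<t\}$. As $t\to\infty$, the contribution of $\rho=t$ is $O(t^{-1}\ln t)$, by (ii) and because $p\cdot(y-Q)$ has angular mean zero. The contribution of $z=t$ tends to $-c_p$. Hence $c_p=0$. Statement (iii) for $\tilde X_p$ follows from (10) and the eigenfunction expansion.

**Step 5: the near field.** We use Stampacchia's truncation method. For $s<t$, the function $\min\{\max\{w,s\},t\}$ equals $t$ far out in $\Lambda$ and $s$ far out in $Z$. The outward fluxes of $w$ at these ends are $1$ and $-1$. Green's formula gives
$$\int_{\{s<w<t\}}|\nabla w|^2d\mu=t-s.\tag{11}$$

Put $a_i=\delta^2/\mu(E_i)$, so that $a_0\asymp1$ and $a_1\asymp\delta/k$. If $v$ vanishes on the outer face of $E_i$, namely $\rho=2C_1\delta$ or $z=4\delta$, then
$$\Big(\frac1{\mu(E_i)}\int_{E_i}|v|^6d\mu\Big)^{1/3}\le Ca_i\|\nabla v\|_{E_i}^2.\tag{12}$$
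To see this, fill the hole with $\mathsf E$ if $i=0$, stretch to a fixed cylinder, and apply Sobolev's inequality. The constant is uniform because $h,\varepsilon\le\delta$.

Let $c_0=\frac1{2\pi}\ln\delta$ and $c_1=-r$. By Steps 2 and 3, $|w-c_i|\le C_2a_i$ on the outer face of $E_i$. Apply (12) to
$$v=\min\{(|w-c_i|-C_2a_i)_+,\,t\},$$
whose energy is at most $2t$ by (11). It follows that $|w-c_i|\ge C_2a_i+t$ on a fraction at most $C(a_i/t)^3$ of $E_i$.

Integration in $t$ shows that the root mean square of $w-c_i$ on $E_i$ is at most $Ca_i$. The explicit function $w-\tilde w-c_i$ obeys the same bound. This proves the first estimate in (iv). Adding the tails from (ii) and (9) gives the second.

For $\tilde X_p$, apply (12) to $(|\psi_p|-C\delta|p|)_+$ and use (10). This gives $\|\tilde X_p\|_{E_0}\le C\delta^2|p|$. In $Z$ the sectional means vanish for $z\ge h$, so
$$\|\psi_p\|_Z\le C(\varepsilon+h)\|\nabla\psi_p\|_Z\le C\delta^2|p|.$$
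By (ii), the rest of the layer contributes at most $C\delta^2L^{1/2}|p|$ to $\|\chi\tilde X_p\|$. This proves (iv).

**Step 6: proof of (v).** Rescale to $h=\varepsilon=1$, which replaces $r$ by $q=r-L/(2\pi)$. The function $\sigma\Delta w^\flat$ is then independent of $\kappa$. So (6) and the unweighted Poincaré inequality give $\|\nabla\psi\|_{L^2(dx)}\le C/\min\{1,\kappa\}$. The number $q$ is the difference of the means of $\psi$ over $\{2a<|y|<3a\}$ and $\{2a<z<3a\}$. Another use of Poincaré's inequality bounds it. ∎

## 4. Bounds for the model

Lemma 3(i) gives $R_j\ge C^{-1}(L+1/k_j)$, while $\mathcal G$ is bounded. For small $\delta$ the norm $|x|_M=(Mx\cdot x)^{1/2}$ is therefore equivalent to $(\sum_j R_jx_j^2)^{1/2}$. In particular, (5) is uniquely solvable. Moreover,
$$|m|\le C\|g\|,\qquad|F_j|\le C(1+k_j^{-1/2})\|g\|\le CR_j^{1/2}\|g\|.$$

Choose $i$ with $R_i=R_{\min}:=\min_jR_j$. Write $I=m\mathbf e_i+I^\circ$, where $\mathbf e_i$ is a coordinate vector and $\mathbf 1\cdot I^\circ=0$. Multiplying (5) by $I^\circ$ gives
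$$|I^\circ|_M^2=F\cdot I^\circ-mM\mathbf e_i\cdot I^\circ\le CR_{\min}^{1/2}\|g\|\,|I^\circ|_M .$$
Consequently
$$|I|_M\le CR_{\min}^{1/2}\|g\|,\qquad|I|\le C\|g\|.\tag{13}$$

By (4) and interior regularity,
$$\|U_0-c\|_{L^2(D)}+\|H_j-c\|_{H^2(\rho_j<2d)}\le C\|g\|,\qquad|p_j|\le CL^{1/2}\|g\|.\tag{14}$$
For the last bound, note that the circular means of a planar function $v$ at radii $s<t$ differ by at most $C(\ln(t/s))^{1/2}\|\nabla v\|_{L^2}$, and take $v=\nabla H_j$. The constant $c$ may be very large, but it will not enter the error.

Let primes denote the objects associated with a second datum $g'$. From (4) and (5),
$$(Bg,g')=(Ng,g')+cm'+c'm-MI\cdot I',\tag{15}$$
where $Ng=N_i\bar g_i$ on $\Omega_i$. The operator $N$ is uniformly bounded, nonnegative, compact and of infinite rank. Hence $B$ is compact and self-adjoint, with infinitely many positive eigenvalues.

## 5. Proof of Theorem 1

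Normalize $\|g\|=1$.

### The residual

Near junction $j$ define
$$T_j=b_j+p_j\cdot(y-Q_j)+\tfrac{I_j}{2\pi}\ln\rho_j\ \text{ on the plate},\qquad T_j=b_j-I_j(r_j+z/k_j)\ \text{ on the rod}.$$
Then $T_j+\beta_j=b_j+I_jw_j+X_{j,p_j}$ is $\sigma$-harmonic.

Put $s_j=U-T_j$, so that $\Delta s_j=-\bar g$. On the plate, $s_j=H_j-b_j-p_j\cdot(y-Q_j)$ is an $H^2$ function on the whole disc $\rho_j<2d$. It vanishes at $Q_j$, and its gradient has mean zero on $\rho_j<\delta$. On the rod, (3) gives $s_j(0)=\partial_zs_j(0)=0$.

Let $\theta_j$ be a transversally constant cut-off at scale $\delta$, supported in the sets $E_0,E_1$ of junction $j$. Take it equal to $1$ for $\rho_j\le C_1\delta$ on the plate and for $z\le2\delta$ on the rod. Set $e_j=\theta_js_j$. By (14) and the scaled Poincaré and Sobolev inequalities,
$$\|s_j\|_{E_0\cup E_1}+\|e_j\|+\delta\|\nabla e_j\|+\delta^2\|\Delta e_j\|\le C\delta^2 .\tag{16}$$
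For the plate component, these bounds also hold over the hole. In the hole, $\Delta e_j=-\bar g_0=0$.

Define
$$\hat u=U+\sum_j(\chi_j\beta_j-e_j),\qquad f_j=2\nabla\chi_j\cdot\nabla\beta_j+\beta_j\Delta\chi_j .$$
Where $\theta_j=1$ we have $\hat u=T_j+\beta_j$. Therefore $\hat u\in V$, and
$$(\nabla(u-\hat u),\nabla v)=(g-\bar g,v)+\sum_j(f_j-\Delta e_j,v)\qquad(v\in V).\tag{17}$$
To verify (17), use a partition of unity. Near the interfaces, $\hat u$ is $\sigma$-harmonic and $\bar g+\Delta e_j=0$. Elsewhere, integrate by parts on each component.

By Lemma 3(ii),(iii), (13) and (14),
$$\|f_j\|+\|\beta_j\|_{\operatorname{supp}\nabla\chi_j}\le C\delta^2L^{1/2}.\tag{18}$$
On the plate, $f_j$ has integral zero, since $\beta_j$ has zero flux through the cylinders $\rho_j=\mathrm{const}$. On the rod, $\bar f_j=0$.

### Part (a)

We bound each term of (17) by $C\delta\|\nabla v\|$.

For the first term, use $(g-\bar g,v)=(g,v-\bar v)$.

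For $(f_j,v)$, use the zero means just noted. Poincaré's inequality on a fixed annulus of the plate and on the sections of the rod gives $|(f_j,v)|\le C\delta^2L^{1/2}\|\nabla v\|$.

Finally, $\Delta e_j=0$ in the hole and $\partial_ze_j(0)=0$ on the rod. Hence
$$-(\Delta e_j,v)=\int_D\nabla e_j\cdot\nabla\mathsf E\bar v_0\,dy+k_j\int_0^{l_j}\partial_ze_j\,\partial_z\bar v_j\,dz .$$
By (16), this is $O(\delta\|\nabla v\|)$. The extension involves only the values of $v$ on the plate, so the contrast does not enter.

Taking $v=u-\hat u$ gives $\|\nabla(u-\hat u)\|\le C\delta$. Since $\hat u=Bg+Kg-\sum_j e_j$, part (a) follows from (16).

### Parts (b) and (c)

We use Aubin–Nitsche duality and evaluate the resulting terms. Let $\|g'\|=1$. The energy estimate for $g$ and $g'$ gives
$$(u-\hat u,g')=(\nabla(u-\hat u),\nabla u')=(\nabla(u-\hat u),\nabla\hat u')+O(\delta^2).$$
Now take $v=\hat u'$ in (17).

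*The first term.* Since $U'$ and the $e_j'$ are transversally constant,
$$(g-\bar g,\hat u')=(g-\bar g,Kg').$$

*The terms with $f_j$.* By (18),
$$(f_j,\hat u')=(f_j,U')+O(\delta^4L).$$

*The terms with $e_j$.* On the support of $e_j$ we have $\hat u'=T_j'+\beta_j'+(1-\theta_j)s_j'$. By (16), the last summand contributes $O(\delta^2)$.

Next, $(\Delta e_j,T_j')=0$. On the plate, the integral extends over the hole and equals $I_j'e_j(Q_j)=0$. On the rod, $T_j'$ is affine and $e_j(0)=\partial_ze_j(0)=0$.

To treat $\beta_j'$, we use the identity
$$\big(\Delta((1-\theta_j)s_j),\chi_j\beta_j'\big)=(s_j,f_j').$$
On the plate this is Green's formula, since $(1-\theta_j)s_j$ vanishes for $\rho_j\le C_1\delta$ and $\beta_j'$ is harmonic outside that set. On the rod both sides vanish, because $\bar\beta_j'=0$ for $z\ge h$. Since $\Delta((1-\theta_j)s_j)=-\bar g-\Delta e_j$, we obtain
$$-(\Delta e_j,\beta_j')=(\bar g,\chi_j\beta_j')+(s_j,f_j').$$

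Adding the terms gives
$$(u-\hat u,g')=(g,Kg')+(K_2g,g')+O(\delta^2),$$
where
$$(K_2g,g')=\sum_j\big[(f_j,U')+(s_j,f_j')\big].\tag{19}$$
Together with $\|e_j\|\le C\delta^2$, this is the estimate in (b).

Each $f_j$ depends linearly on the three numbers $(I_j,p_j)$, so $K_2$ has rank at most $6J$. Only the plate contributes to (19), and there $U'$ may be replaced by $U'-c'$. Thus (14) and (18) give $\|K_2\|\le C\delta^2L$.

Lemma 3(iv), (13) and (14) give the bound for $\|K\|$ in (c). The bound for $\|A^{-1}-B\|$ then follows from (b).

### Part (d)

If $\delta=h$, take $g=\varphi(y)\cos(\pi z/h)$ on the plate. If $\delta=\varepsilon_j$, take $g=\varphi(z)\psi((y-P_j)/\varepsilon_j)$ on rod $j$, where $\psi$ is a fixed nonconstant Neumann eigenfunction of $\omega_j$. In either case set $g=0$ elsewhere. Let $\varphi$ range over a fixed $(n+1)$-dimensional space of smooth functions compactly supported away from the junctions.

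Every such $g$ lies in $V$, has $\bar g=0$, and satisfies $\|\nabla g\|\le C_n\delta^{-1}\|g\|$. Some such $g$ has $\|g\|=1$ and $\widetilde Bg=0$. For this $g$,
$$1=(\nabla u,\nabla g)\le C_n\delta^{-1}\|\nabla u\|,\qquad\|u\|\ge(g,u)=\|\nabla u\|^2 .$$
Both lower bounds follow. ∎

**Remark.** Theorem 1 also holds with a Dirichlet condition on the edge of the plate. Use the Dirichlet Green function, set $c=0$, and drop the constraint $\mathbf 1\cdot I=m$. Then $MI=F$ gives (13) directly, and Section 5 is unchanged.

## 6. Proof of Theorem 2

Here $\delta=h$, and $\delta/k_j=1/(\kappa_j|\omega_j|)$ is bounded. Theorem 1(c) and Lemma 3 give
$$\|A^{-1}-B\|+\|K\|+\|\chi_j\tilde w_j\|\le Ch,\qquad r_j=\frac L{2\pi}+O(1).\tag{20}$$

**Part (a).** We have $W\ge1$. Extension by $\mathsf E$ and the planar logarithmic Hardy inequality give
$$\|v\|_{\Omega_0}\le\|Wv\|_{\Omega_0}\le C(\|v\|_{\Omega_0}+\|\nabla v\|_{\Omega_0}).\tag{21}$$
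Apply (21) to $u-Bg-Kg$, and use Theorem 1(a) and (20).

**Part (b).** Now $|m|+|F|+|I|\le C\mathcal N$ and $M_0=O(L)$. The first equation in (5) reads
$$I_j=h\Gamma\tau_j\big(c+F_j-(M_0I)_j\big).\tag{22}$$
Summation over $j$ gives $c=m/(h\Gamma)-\tau\cdot F+\tau\cdot M_0I$. Substituting this into (22) gives $I=m\tau+O(hL\mathcal N)$. Therefore
$$c=\frac m{h\Gamma}+A_0+O(hL^2\mathcal N).$$
Equation (22) also says that $I_jl_j/k_j=c+F_j-(M_0I)_j$.

Insert these formulas into (4) and use $\|u-Bg\|\le Ch\mathcal N$. Since $\mu(\Omega_0)\asymp1$ and $\mu(\Omega_j)\asymp h$, both expansions follow.

**Part (c).** By duality,
$$\sup_{0\ne v\in V}\frac{\|v\|_{\Omega_0}^2}{\|\nabla v\|^2}=\sup\{(A^{-1}g,g):\ \|g\|=1,\ g=0\text{ on the rods}\}.$$
For such $g$ we have $|F|\le C$. Hence (5), (13), (15) and (20) give
$$(A^{-1}g,g)=|I|_M^2+O(1).$$
By (13) and $\mathbf 1\cdot I=m$,
$$C^{-1}R_{\min}m^2\le|I|_M^2\le CR_{\min}.$$
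Taking $g$ constant on the plate shows that the supremum is comparable to $R_{\min}\asymp L+1/\max_jk_j$. Inequality (21) gives the same order for $C_h$.

The trial function in [1, §4.2] does not conflict with this result. The integral $\int_h^R|\ln t|^{-2}t^{-1}dt$ used there is of order $1$, rather than $1/L$ as stated there.

**Part (d).** Constants may depend on $\eta$. We first show that, for $f\in L^2(\mu)$ and $U=Bf$,
$$|(\chi_j\tilde w_j,\eta U)|\le Ch^2L\,(\|f\|+\|U\|).\tag{23}$$
Normalize $\|f\|+\|U\|=1$. By (14), $|c|\le C$ and $|H_j|\le C$ for $\rho_j<d$.

On $E_0$ we have $U=H_j+\frac{I_j}{2\pi}\ln\rho_j$. On $E_1$ we have $U=b_j-I_j(r_j+z/k_j)+s_j$, with $|s_j|\le Ch^{3/2}k_j^{-1/2}\le Ch$. So the root mean square of $U$ on each $E_i$ is $O(L)$. By Lemma 3(iv), these sets contribute $O(h^2L)$ to (23).

The rest of the rod contributes nothing, by Lemma 3(iii). On the rest of the plate, the radial term $\frac{I_j}{2\pi}\ln\rho_j$ contributes nothing, by Lemma 3(ii). The term $H_j$ contributes at most $C\int_h^dh^2\rho^{-1}d\rho\le Ch^2L$. This proves (23).

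Let $\mathbb A=\eta^{1/2}A^{-1}\eta^{1/2}$ and $\mathbb B=\eta^{1/2}B\eta^{1/2}$. Take $\|\varphi\|=1$ and $g=\eta^{1/2}\varphi$. Theorem 1(b), Lemma 3(iv), (13) and (14) give
$$|((\mathbb A-\mathbb B)\varphi,\varphi)|\le C\sum_j|(\chi_j\tilde w_j,g)|+Ch^2L .\tag{24}$$

Suppose $\varphi$ lies in the span of the first $n$ eigenvectors of $\mathbb A$. Then $g=\eta A^{-1}f$ with $\|f\|\le C\lambda_n$. By (20), $g=\eta Bf+O(h\lambda_n)$ in $L^2(\mu)$. So (20) and (23) bound (24) by $C(1+\lambda_n)h^2L$. The max–min principle yields
$$\nu_n\ge\lambda_n^{-1}-C(1+\lambda_n)h^2L .$$

Suppose instead that $\varphi$ lies in the span of the eigenvectors of $\mathbb B$ for $\nu_1,\dots,\nu_n$. Then $g=\eta Bf$ with $\|f\|\le C/\nu_n$. The same argument yields
$$\lambda_n^{-1}\ge\nu_n-C(1+\nu_n^{-1})h^2L .$$
This second inequality is needed only when $\nu_n\ge\lambda_n^{-1}$, in which case $\nu_n^{-1}\le\lambda_n$. The claimed bound follows.

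Finally, fixed test functions of $y$ supported away from the holes give $\lambda_n\le C_n$. Hence $\lambda_n=\nu_n^{-1}+O(h^2L)$ for fixed $n$. ∎

## References

1. R. Bunoiu, G. Cardone, S. A. Nazarov, *Scalar boundary value problems on junctions of thin rods and plates. I. Asymptotic analysis and error estimates*, ESAIM: M2AN 48 (2014), 1495–1528; arXiv:1403.6029.
2. R. Bunoiu, G. Cardone, S. A. Nazarov, *Scalar problems in junctions of rods and a plate. II. Self-adjoint extensions and simulation models*, ESAIM: M2AN 52 (2018), 481–508; arXiv:1710.02708.
3. A. Gaudiello, B. Gustafsson, C. Lefter, J. Mossino, *Asymptotic analysis of a class of minimization problems in a thin multidomain*, Calc. Var. Partial Differential Equations 15 (2002), 181–201.
4. A. Gaudiello, A. Sili, *Asymptotic analysis of the eigenvalues of a Laplacian problem in a thin multidomain*, arXiv:math/0605786.
5. H.-M. Nguyen, M. S. Vogelius, *A representation formula for the voltage perturbations caused by diametrically small conductivity inhomogeneities. Proof of uniform validity*, Ann. Inst. H. Poincaré C 26 (2009), 2283–2315.
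6. K. Cherednichenko, C. Wu, *Norm-resolvent asymptotics for the Neumann Laplacian on periodic resonant thin structures*, arXiv:2610.17294.
7. V. Maz'ya, S. Nazarov, B. Plamenevskij, *Asymptotic Theory of Elliptic Boundary Value Problems in Singularly Perturbed Domains*, Birkhäuser, 2000.
8. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
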